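\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\lex}{\mathrm{lex}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\te}{\mathtt{e}}

\title{Nyldon words for arbitrary total orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recursive definition of Nyldon words makes sense for any total order on words, but the resulting factorization need not be unique. We prove that it is unique under a splitting condition, and that this condition characterizes the complete factorizations obtained by iterating bisections. This answers a question of Garg on Hall sets. It also gives uniqueness beyond Hall sets, for instance for every order in which the words with a given prefix form an interval, and for every left or right invariant order on the free monoid. In the other direction, we construct a complete factorization in which some word of length five is not a product of two of its elements. We also show that uniqueness is undecidable for binary orders given by finite automata, even when Garg's condition fails for a single pair of words.
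\end{abstract}

\section{Introduction}

Let $\prec$ be a total order on the nonempty words over a finite alphabet. Going through the words by increasing length, put a word in a set $G$ whenever it is not a nondecreasing product of shorter words of $G$. The reverse of the lexicographic order produces the Lyndon words. The lexicographic order itself produces the Nyldon words of Grinberg~\cite{Grinberg}. Charlier, Philibert and Stipulanti~\cite{CPS} proved that each word has only one nondecreasing factorization into Nyldon words, and deduced that these words form a right Lazard set, or equivalently a right Hall set.

Garg~\cite{Garg} extended their theorem to the \emph{Nyldon-like sets}, where the order is only required to satisfy $f\prec fg$ whenever $f,g,fg\in G$. To our knowledge, this is the most general result so far on this recursion. It suggests three questions, the first of which closes Section~3 of~\cite{Garg}.
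\begin{enumerate}
\item Is the factorization still unique under the weaker requirement that $g\prec fg$ whenever $f,g,fg\in G$? If so, is there an elementary proof?
\item Is there a single criterion that accounts for both Lyndon and Nyldon words, and that also applies when $G$ is not a Hall set?
\item Can one recognize exactly the orders for which the factorization is unique?
\end{enumerate}
Our main result, Theorem~\ref{thm:main}, answers the first two questions positively. It asks only that each finite subset of $G$ with at least two elements can be cut into a lower and an upper part, so that no product of two words of one part lies in the other. This condition is necessary and sufficient for $G$ to be built from bisections. It is not necessary for uniqueness (Theorem~\ref{thm:wild}), and we do not give a structural description of all orders with unique factorization. We show instead that the third question has a negative answer in the algorithmic sense (Theorem~\ref{thm:undecidable}).

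Bisections and their iteration are classical tools, due to Sch\"utzenberger and Viennot~\cite{Schutzenberger,Viennot}; see also~\cite[Chapter~5]{Lothaire}. Our contribution is to find them inside the recursion, from a hypothesis that does not presuppose uniqueness. The construction of a Hall or Lazard set from a suitable order on all trees or all words is also classical; see~\cite[Proposition~4.1]{Reutenauer} and~\cite[Section~2.2]{PR}. Another variation on the order gives the generalized Lyndon words~\cite{Reutenauer2006,DRR}. These are defined by comparing infinite powers, and they always form Hall sets.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:bisections} recalls bisections. The main theorem is proved in Section~\ref{sec:main} and applied to several families of orders in Section~\ref{sec:applications}. Section~\ref{sec:wild} constructs a complete factorization with no standard factorization. Section~\ref{sec:undecidable} is devoted to undecidability.

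\section{Preliminaries}
\label{sec:prelim}

Let $A$ be a finite alphabet, let $\varepsilon$ be the empty word and let $\prec$ be a total order on $A^+$. For $F\subseteq A^+$, we write $F_{\le n}$ for the set of words of $F$ of length at most $n$. For sets $P$ and $Q$, the notation $P\prec Q$ means that $p\prec q$ for all $p\in P$ and $q\in Q$. A \emph{code} is a set $X\subseteq A^+$, possibly empty, such that each word of $X^*$ is a product of words of $X$ in only one way. The \emph{radix order} compares words by length first, and lexicographically in case of a tie.

An \emph{$F$-factorization} of a word $w$ is a sequence $(f_1,\ldots,f_k)$ of words of $F$, with $k\ge0$, such that $w=f_1\cdots f_k$ and $f_1\preceq\cdots\preceq f_k$. The ordered set $F$ is a \emph{complete factorization} if every word of $A^*$ has exactly one $F$-factorization. We use nondecreasing sequences throughout, as in~\cite{Garg}, so the classical statements below appear with the order reversed.

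Our induction requires the recursion over an arbitrary code.

\begin{definition}
\label{def:G}
Let $X$ be a code. The set $G(X)\subseteq X^+$ is defined by induction on the length: a word of $X^+$ belongs to $G(X)$ if and only if it has no $G(X)$-factorization with at least two factors. We write $G=G(A)$.
\end{definition}

Thus $X\subseteq G(X)$, every word of $X^*$ has at least one $G(X)$-factorization, and a word $w\in G(X)$ has only the factorization $(w)$. In particular,
\begin{equation}
\label{eq:descent}
f,g,fg\in G\quad\Longrightarrow\quad g\prec f.
\end{equation}

The recursion only ever compares words of $G$. It therefore makes no difference whether the order is given on $A^+$ in advance or is built along with $G$, as in~\cite{Garg}. Moreover, every complete factorization $F$ arises in this way. Indeed, a nonempty word is in $F$ exactly when it has no $F$-factorization with at least two factors, so $F=G$ for every extension of the order of $F$ to $A^+$.

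\begin{example}
\label{ex:failure}
Suppose that $\mathtt{10}\prec\mathtt{0}\prec\mathtt{1}\prec\mathtt{010}$. Then $\mathtt{10}\in G$ and $\mathtt{01}\notin G$, whence $\mathtt{010}\in G$. The word $\mathtt{1010}$ has the two $G$-factorizations $(\mathtt{10},\mathtt{10})$ and $(\mathtt{1},\mathtt{010})$. Similarly, if $\mathtt{101}\prec\mathtt{0}\prec\mathtt{1}\prec\mathtt{10}$, then it has the $G$-factorizations $(\mathtt{10},\mathtt{10})$ and $(\mathtt{101},\mathtt{0})$.
\end{example}

We use the next two results only to draw consequences from uniqueness. The reader may take the second as the definition of Lazard sets.

\begin{theorem}[Sch\"utzenberger~\cite{Schutzenberger}]
\label{thm:Schutzenberger}
A complete factorization consists of primitive words and meets each conjugacy class of primitive words exactly once.
\end{theorem}

\begin{theorem}[Viennot~\cite{Viennot}]
\label{thm:Viennot}
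An ordered set $F\subseteq A^+$ is a right (resp., left) Lazard set if and only if it is a complete factorization and $g\prec fg$ (resp., $fg\prec f$) whenever $f,g,fg\in F$.
\end{theorem}

\section{Bisections}
\label{sec:bisections}

A \emph{bisection} of a code $X$ is a pair $(Y,Z)$ of codes contained in $X^+$ such that every word of $X^*$ can be written in exactly one way as $uv$ with $u\in Y^*$ and $v\in Z^*$. This forces $Y^+\cap Z^+=\emptyset$. The following lemma is known~\cite[Section~5.2]{Lothaire}. We include its short proof.

\begin{lemma}
\label{lem:bisection}
Let $X$ be a code and let $X^+$ be the disjoint union of $L$ and $U$. Then $X$ has a bisection $(Y,Z)$ such that $Y\subseteq L$, $Z\subseteq U$ and $Y\cup Z=X\cup ZY$.
\end{lemma}

\begin{proof}
In this proof, lengths, prefixes and suffixes are taken over the alphabet $X$. The equations
\[
D=X\cup ZY,\qquad Y=D\cap L,\qquad Z=D\cap U
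\]
define three sets by induction on the length. Write a word of $X^*$ as a product of as few words of $D$ as possible. No factor in $Z$ is followed by a factor in $Y$, so the word belongs to $Y^*Z^*$.

Every proper prefix of a word of $D$ lies in $Z^*$. This follows by induction, since a proper prefix of $zy$ is either a proper prefix of $z$, or $z$ followed by a proper prefix of $y$. Symmetrically, every proper suffix of a word of $D$ lies in $Y^*$. Hence $Z^*$ is prefix-closed and $Y^*$ is suffix-closed.

Suppose that $Y^+\cap Z^+$ has a shortest word $w$, and write $w=y_1\cdots y_k$ with $y_i\in Y$. The prefix $y_1$ is also in $Y^+\cap Z^+$, so $w=y_1\in Y$. Symmetrically $w\in Z$, which is impossible. Thus $Y^+\cap Z^+=\emptyset$.

It follows that no word of $Y$ is a proper prefix of another, and no word of $Z$ is a proper suffix of another. So $Y$ and $Z$ are codes. Finally, let $uv=u'v'$ with $u,u'\in Y^*$, $v,v'\in Z^*$ and, say, $u'=ut$. Then $t$ is a suffix of $u'$ and a prefix of $v$, so $t\in Y^*\cap Z^*=\{\varepsilon\}$.
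\end{proof}

We now make precise what it means to iterate bisections. The idea and the word ``dichotomic'' come from~\cite{Viennot}.

\begin{definition}
\label{def:dichotomic}
Fix $n\ge0$. The ordered sets that are \emph{$n$-dichotomic over} a code $X$ are defined inductively by two rules.
\begin{itemize}
\item If $X_{\le n}$ has at most one element, then $X_{\le n}$ is $n$-dichotomic over $X$.
\item If $(Y,Z)$ is a bisection of $X$, if $P$ and $Q$ are $n$-dichotomic over $Y$ and $Z$ respectively, and if $P\prec Q$, then $P\cup Q$ is $n$-dichotomic over $X$.
\end{itemize}
An ordered set $F\subseteq A^+$ is \emph{locally dichotomic} if $F_{\le n}$ is $n$-dichotomic over $A$ for all $n$.
\end{definition}

\section{Uniqueness of the factorization}
\label{sec:main}

\begin{definition}
A \emph{split} of a finite set $S\subseteq A^+$ is a partition $(P,Q)$ of $S$ into two nonempty sets such that
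\[
P\prec Q,\qquad PP\cap Q=\emptyset,\qquad QQ\cap P=\emptyset.
\]
A set is \emph{splittable} if each of its finite subsets with at least two elements has a split.
\end{definition}

A split only controls products of two words, whereas the recursion involves products of any number of words. Assertion~(b) of the next proposition bridges this gap.

\begin{proposition}
\label{prop:main}
Let $X$ be a code and let $n\ge0$. If $G(X)_{\le n}$ is splittable, then
\begin{itemize}
\item[(a)] every word of $X^*$ of length at most $n+1$ has exactly one $G(X)$-factorization;
\item[(b)] every word of $G(X)\setminus X$ of length at most $n+1$ is a product of two words of $G(X)$;
\item[(c)] $G(X)_{\le n}$ is $n$-dichotomic over $X$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on the cardinality of $S=G(X)_{\le n}$, for all $X$ and $n$ at once.

Suppose that $S$ has at most one element, and let $w\in X^+\setminus X$ with $|w|\le n+1$. Then $w$ is a product of $k\ge2$ words of $X_{\le n}\subseteq S$, so $S=\{x\}$ and $w=x^k$. Hence $w\notin G(X)$, and $(x,\ldots,x)$ is its only $G(X)$-factorization. In particular $S=X_{\le n}$, and the three assertions hold.

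Suppose now that $S$ has at least two elements, and let $(P,Q)$ be a split of $S$. Put $L=\{u\in X^+\colon u\preceq\max P\}$ and $U=X^+\setminus L$, so that $S\cap L=P$ and $S\cap U=Q$. Let $(Y,Z)$ be the bisection given by Lemma~\ref{lem:bisection}. We show by induction on $m$ that, for $0\le m\le n$,
\begin{equation}
\label{eq:Hm}
G(Y)_{\le m}=P_{\le m}\quad\text{and}\quad G(Z)_{\le m}=Q_{\le m}.
\end{equation}

This is trivial for $m=0$. Assume it for some $m\le n$. Take $w\in X^+$ with $|w|\le m+1$, and write $w=uv$ with $u\in Y^*$ and $v\in Z^*$. If $w$ is cut into at least two factors, all of them have length at most $m$. From~\eqref{eq:Hm}, the inequality $P\prec Q$ and the uniqueness of $(u,v)$, we obtain:
\begin{itemize}
\item[$(*)$] the $G(X)$-factorizations of $w$ with at least two factors are exactly the sequences with at least two terms that consist of a $G(Y)$-factorization of $u$ followed by a $G(Z)$-factorization of $v$.
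\end{itemize}
If $u$ and $v$ are both nonempty, such a sequence exists, and $w\notin Y^+\cup Z^+$. If $v=\varepsilon$, one exists exactly when $w\notin G(Y)$. The case $u=\varepsilon$ is symmetric. Therefore
\begin{equation}
\label{eq:union}
G(X)_{\le m+1}=G(Y)_{\le m+1}\cup G(Z)_{\le m+1}.
\end{equation}

Suppose further that $m<n$, and let $w\in G(Y)$ have length $m+1$. By~\eqref{eq:union}, we have $w\in S$. If $w\in Y$, then $w\in S\cap L=P$. Otherwise, note that $G(Y)_{\le m}\subseteq P$ is splittable and has fewer elements than $S$. The outer induction hypothesis gives~(b) for $Y$ and $m$, so $w\in PP$. Since $PP\cap Q=\emptyset$, we again get $w\in P$. In the same way, the words of $G(Z)$ of length $m+1$ belong to $Q$. As $P$ and $Q$ are disjoint, \eqref{eq:union} now yields~\eqref{eq:Hm} for $m+1$.

We have proved that $G(Y)_{\le n}=P$ and $G(Z)_{\le n}=Q$, and that $(*)$ and~\eqref{eq:union} hold for $m=n$. The outer induction hypothesis applies to $Y$ and to $Z$ with the same $n$. This gives~(c) directly, and it gives~(a) by~$(*)$. For~(b), let $w\in G(X)\setminus X$ have length at most $n+1$. If $w\in Y\cup Z$, then $w\in ZY$. If not, then $w$ lies in $G(Y)\setminus Y$ or in $G(Z)\setminus Z$, and the induction hypothesis applies. In all cases $w$ is a product of two words of $G(Y)\cup G(Z)$, and these belong to $G(X)$ by~\eqref{eq:union}.
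\end{proof}

\begin{theorem}
\label{thm:main}
Let $\prec$ be any total order on $A^+$. If $G$ is splittable, then
\begin{itemize}
\item[(i)] every word over $A$ has exactly one $G$-factorization;
\item[(ii)] every word of $G$ of length at least $2$ is of the form $fg$ with $f,g\in G$ and $g\prec f$;
\item[(iii)] the words of $G$ are primitive, and each primitive word has exactly one conjugate in $G$.
\end{itemize}
Moreover, $G$ is splittable if and only if it is locally dichotomic, and every locally dichotomic set is the set $G$ of some order.
\end{theorem}

\begin{proof}
Let $G$ be splittable. Proposition~\ref{prop:main} with $X=A$, together with~\eqref{eq:descent}, gives~(i) and~(ii) and shows that $G$ is locally dichotomic. Then~(iii) follows from Theorem~\ref{thm:Schutzenberger}.

For the converse, let $S$ be $n$-dichotomic over $X$. We check by induction on Definition~\ref{def:dichotomic} that $S$ is a splittable subset of $X^+$, and that each word of $X^*$ of length at most $n$ has exactly one $S$-factorization. This is clear for the first rule. For the second, the statement on factorizations follows from $P\prec Q$ and the definition of a bisection. A subset $T$ of $S$ with at least two elements has a split by induction if it lies in $P$ or in $Q$. Otherwise $(T\cap P,T\cap Q)$ is a split, because $P$ and $Q$ lie in the disjoint semigroups $Y^+$ and $Z^+$.

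Hence a locally dichotomic set is a splittable complete factorization. As noted in Section~\ref{sec:prelim}, it equals $G$ for any extension of its order.
\end{proof}

\section{Families of orders with unique factorization}
\label{sec:applications}

The simplest splits detach a single word.

\begin{lemma}
\label{lem:extremal}
Let $S\subseteq G$ be finite with at least two elements, and let $r$ be its least or its greatest element. If $r\notin SS$, then $S$ has a split.
\end{lemma}

\begin{proof}
Separate $r$ from the other words. This is a split since $r\notin SS$ and $rr\notin G$.
\end{proof}

\subsection{Garg's question}

For the set $G$, the completeness assumption in Theorem~\ref{thm:Viennot} turns out to be superfluous.

\begin{corollary}
\label{cor:Garg}
The set $G$ is a right (resp., left) Lazard set if and only if $g\prec fg$ (resp., $fg\prec f$) whenever $f,g,fg\in G$. In particular, either condition implies that $G$-factorizations are unique.
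\end{corollary}

\begin{proof}
Under the first (resp., second) condition, the least (resp., greatest) element of a finite set $S\subseteq G$ is not in $SS$. So $G$ is splittable by Lemma~\ref{lem:extremal}, and complete by Theorem~\ref{thm:main}. Both directions now follow from Theorem~\ref{thm:Viennot}.
\end{proof}

By~\eqref{eq:descent}, the inequality $f\prec fg$ implies $g\prec fg$. So this corollary contains the uniqueness theorems for Nyldon words~\cite{CPS} and for Nyldon-like sets~\cite{Garg}.

\subsection{Noncrossing orders}

The next criterion concerns the order alone, so it can be checked without computing $G$. We call $\prec$ \emph{noncrossing} if there are no $u,v\in A^+$ and $x,y\in A^*$ such that
\begin{equation}
\label{eq:crossing}
ux\preceq v\prec u\preceq vy.
\end{equation}

\begin{theorem}
\label{thm:noncrossing}
If $\prec$ is noncrossing, then $G$ is splittable, and hence is a complete factorization.
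\end{theorem}

\begin{proof}
Let $S\subseteq G$ be finite with at least two elements. Say that $t\in S$ is \emph{overtaken} if $s\prec t\preceq sy$ for some $s\in S$ and $y\in A^*$. The least element of $S$ is not overtaken. Let $r$ be the greatest element that is not. We claim that, for all $f\in S$ and $x\in A^*$,
\begin{equation}
\label{eq:pivot}
f\prec r\ \Longrightarrow\ fx\prec r\qquad\text{and}\qquad r\prec f\ \Longrightarrow\ r\prec fx.
\end{equation}
The first implication says that $r$ is not overtaken. For the second, suppose that $fx\preceq r\prec f$. By the choice of $r$, there are $s\in S$ and $y\in A^*$ with $s\prec f\preceq sy$. We cannot have $s\prec r$, since $r$ would be overtaken. So $fx\preceq r\preceq s\prec f\preceq sy$, which is of the form~\eqref{eq:crossing}. This proves the claim.

By~\eqref{eq:pivot}, we have $r\notin SS$. If $r=\min S$, Lemma~\ref{lem:extremal} applies. Otherwise, put $P=\{s\in S\colon s\prec r\}$ and $Q=S\setminus P$. The first implication gives $PP\cap Q=\emptyset$. If $f,g\in Q$ and $fg\in S$, then $r\preceq g\prec f$ by~\eqref{eq:descent}, so $fg\in Q$ by the second implication. Thus $(P,Q)$ is a split.
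\end{proof}

Choose a symbol $\$\notin A$ and, for each $p\in A^*$, an arbitrary total order $<_p$ on $A\cup\{\$\}$. To compare distinct words $u$ and $v$ with longest common prefix $p$, use $<_p$ on the symbols that follow $p$ in $u\$$ and $v\$$. We call the result a \emph{tree order}. In such an order, each set $uA^*$ is an interval.

\begin{corollary}
\label{cor:tree}
If $uA^*$ is an interval for every $u\in A^+$, then $G$ is a complete factorization. This applies to all tree orders.
\end{corollary}

\begin{proof}
The inequalities~\eqref{eq:crossing} would give $v\in uA^*$ and $u\in vA^*$, hence $u=v$.
\end{proof}

The lexicographic order and its reverse are tree orders. The recursive definitions of Nyldon and Lyndon words, which receive separate arguments in~\cite{CPS}, are thus covered by one proof. Tree orders also lead outside the class of Lazard sets.

\begin{example}
Take a binary tree order with $\mathtt0<_\varepsilon\mathtt1$, with $\mathtt1<_{\mathtt1}\mathtt0<_{\mathtt1}\$$ and with $\$<_{\mathtt{10}}\mathtt0$. Then
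\[
\mathtt0\prec\mathtt{110}\prec\mathtt{10}\prec\mathtt{100}\prec\mathtt1,
\]
and these five words are in $G$. The product $\mathtt1\cdot\mathtt{10}$ is smaller than its right factor, and $\mathtt{10}\cdot\mathtt0$ is greater than its left factor. So the ordered set $G$ is a complete factorization that is neither a right nor a left Lazard set.
\end{example}

\begin{remark}
It is not enough to forbid $ux\prec v\prec u\prec vy$. Over $A=\{\mathtt0,\mathtt1\}$, list first $\mathtt{101}A^*$, then $\mathtt0A^*$, then the remaining words other than $\mathtt{10}$, each of these three sets in lexicographic order, and finally $\mathtt{10}$. Uniqueness fails by Example~\ref{ex:failure}. Yet the strict pattern does not occur. Indeed, $ux\prec u$ forces $u\in\{\mathtt1,\mathtt{10}\}$, the word $\mathtt{10}$ is the greatest of all, and $v\prec\mathtt1$ implies $vy\prec\mathtt1$.
\end{remark}

\subsection{Invariant orders}

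A total order on $A^*$ is \emph{left} (resp., \emph{right}) \emph{invariant} if $u\prec v$ implies $wu\prec wv$ (resp., $uw\prec vw$) for all $u,v,w\in A^*$. The empty word need not be extremal. Examples are all monomial orders, and the restrictions to $A^*$ of all left invariant orders on the free group.

\begin{corollary}
If $\prec$ comes from a left or right invariant order on $A^*$, then $G$ is splittable, and hence is a complete factorization.
\end{corollary}

\begin{proof}
Call a word $u$ positive if $\varepsilon\prec u$, and negative if $u\prec\varepsilon$. By invariance, a product of two positive words is greater than one of its two factors, and so is positive. Likewise, a product of two negative words is smaller than one of its two factors, and so is negative. Let $S\subseteq G$ be finite with at least two elements. If it has words of both signs, its negative and positive parts form a split. If all its words are positive (resp., negative), apply Lemma~\ref{lem:extremal} to its least (resp., greatest) element.
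\end{proof}

\section{A complete factorization without standard factorization}
\label{sec:wild}

One might hope that every complete factorization is splittable. We show that even property~(ii) of Theorem~\ref{thm:main} can fail. The tool is an extension result, which says that uniqueness on the factors of a word with distinct letters can always be extended to all words.

We use the Chen--Fox--Lyndon theorem~\cite[Section~5.1]{Lothaire}: every word over a totally ordered alphabet is, in exactly one way, a lexicographically nonincreasing product of Lyndon words. We also use that a Lyndon word starts with the least of its letters.

\begin{proposition}
\label{prop:extension}
Let $w$ be a word in which each letter of $A$ occurs exactly once, and let $W$ be the set of its nonempty factors. Let $B\subseteq W$ be a totally ordered set such that each word of $W$ has exactly one $B$-factorization. Then there is a complete factorization $F$ whose order extends that of $B$ and such that $F\cap W=B$.
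\end{proposition}

\begin{proof}
Call a sequence $(b_1,\ldots,b_k)$ over $B$ \emph{admissible} if $b_i\preceq b_{i+1}$ for every $i$ such that $b_ib_{i+1}\in W$, and denote its product by $\pi(b_1,\ldots,b_k)$. Given $x\in A^*$, cut $x$ between any two adjacent letters that do not form a factor of $w$. The pieces belong to $W$. Every sequence over $B$ with product $x$ makes these cuts, and it is admissible exactly when it is nondecreasing within each piece. Hence $\pi$ is a bijection from the admissible sequences onto $A^*$.

Now regard $B$ as an alphabet, ordered by the reverse $<$ of $\prec$. Let $\ell_1\ge_{\lex}\cdots\ge_{\lex}\ell_r$ be Lyndon words over $B$. Their first and last letters satisfy
\[
\operatorname{last}(\ell_i)\ge\operatorname{first}(\ell_i)\ge\operatorname{first}(\ell_{i+1}),
\]
so $\operatorname{last}(\ell_i)\preceq\operatorname{first}(\ell_{i+1})$. Therefore $\ell_1\cdots\ell_r$ is admissible if and only if every $\ell_i$ is.

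Let $F$ be the image under $\pi$ of the admissible Lyndon words, with $\pi(\ell)\prec\pi(\ell')$ when $\ell>_{\lex}\ell'$. By the Chen--Fox--Lyndon theorem, the $F$-factorizations of $x$ correspond bijectively to the admissible sequences with product $x$. So $F$ is complete. It contains $B$ with its given order. A word of $W\setminus B$ has a $B$-factorization with at least two factors, so it is not in $F$.
\end{proof}

\begin{theorem}
\label{thm:wild}
Over five letters, there is a complete factorization containing a word of length $5$ that is not a product of two of its elements. In particular, it is not splittable.
\end{theorem}

\begin{proof}
Let $w=\mathtt{abcde}$, and let $B$ consist of the words
\[
\mathtt{bcd}\prec\mathtt{e}\prec\mathtt{d}\prec\mathtt{c}\prec\mathtt{ab}\prec\mathtt{cd}\prec\mathtt{b}\prec\mathtt{a}\prec\mathtt{de}\prec\mathtt{bc}\prec\mathtt{abcde}.
\]
The pairs $(f,g)$ of words of $B$ such that $f\preceq g$ and $fg$ is a factor of $w$ are
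\[
(\mathtt{a},\mathtt{bc}),\qquad(\mathtt{c},\mathtt{de}),\qquad(\mathtt{ab},\mathtt{cd}),\qquad(\mathtt{bcd},\mathtt{e}).
\]
No second component is also a first component, so no factor of $w$ has a $B$-factorization with three or more terms. The products $\mathtt{abc}$, $\mathtt{cde}$, $\mathtt{abcd}$ and $\mathtt{bcde}$ are precisely the nonempty factors of $w$ outside $B$. Hence Proposition~\ref{prop:extension} applies. The resulting set $F$ contains $w$, while each way of cutting $w$ in two involves one of these four words. Since $F=G$ for any extension of its order, it is not splittable by Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Undecidability}
\label{sec:undecidable}

A relation on words is \emph{automatic} if it is accepted by a finite automaton that reads its arguments in parallel, the shorter ones being padded on the right. A function is automatic if its graph is. The lexicographic and radix orders are automatic, and automatic relations are effectively closed under first-order definitions~\cite{KN}. For instance, one can decide whether an automatic order is noncrossing.

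By Corollary~\ref{cor:Garg}, uniqueness holds if no pair violates the inequality $g\prec fg$. One violation is enough to make the problem undecidable.

\begin{theorem}
\label{thm:undecidable}
No algorithm decides, given an automaton for a total order on $\{\mathtt0,\mathtt1\}^+$, whether $G$ is a complete factorization. This remains true for orders in which exactly one pair $(f,g)$ satisfies $f,g,fg\in G$ and $fg\prec g$.
\end{theorem}

\subsection{The order associated with a Turing machine}

We first work over a larger alphabet. Consider a deterministic Turing machine started on a blank one-way infinite tape. Its configurations are written as words over the set $\Sigma$ of tape symbols and states, with the state placed before the scanned cell. Let $\delta\colon\Sigma^*\to\Sigma^*$ append a blank and then, if the word is a nonhalting configuration, perform one step. The function $\delta$ is automatic and increases the length by one. Let $c_0$ be the initial configuration and put $c_k=\delta^k(c_0)$.

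Let $A=\Sigma\cup\{\ta,\tb,\te,\#\}$, with four new letters. A \emph{history} is a word of $(\tb\#\Sigma^*)^*\te$. The \emph{key} of $\te$ is $c_0$. For $c\in\Sigma^*$ and a history $V$, the key of $\tb\#cV$ is $\delta(c)$, and this history is \emph{final} if $c$ contains the halting state. The history $\te$ is not final. Put
\[
h_0=\te,\qquad h_{k+1}=\tb\#c_kh_k,
\]
so that $h_k$ has key $c_k$. A history is \emph{legal} if it equals some $h_k$ and none of $h_0,\ldots,h_{k-1}$ is final. The machine halts if and only if some legal history is final.

We partition $A^+$ into seven levels, listed in increasing order:
\begin{enumerate}
\item the word $\ta\tb$;
\item the words of $\Sigma^+$;
\item the words $\#c$ and $\tb\#c$ with $c\in\Sigma^*$, and the nonfinal histories;
\item the letter $\tb$;
\item the words that belong to no other level;
\item the letter $\ta$;
\item the words having a final history as a prefix.
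\end{enumerate}
Levels 2, 5 and 7 carry the radix order. Level 3 is a succession of groups indexed by the words $c\in\Sigma^*$ in radix order. The group of $c$ consists of $\#c$, then the nonfinal histories with key $c$ in radix order, and then $\tb\#c$.

The levels are regular languages. The map sending a word of level 3 other than $\te$ to the index of its group deletes one or two initial letters, truncates before the next letter outside $\Sigma$, if any, and applies $\delta$ in the case of a history. So this map is automatic, and an automaton for the order can be computed from the machine.

\begin{lemma}
\label{lem:blocks}
The words $\#c$ and $\tb\#c$ belong to $G$ for all $c\in\Sigma^*$. If $x\in\Sigma^+$ and $v$ starts with $\tb$ or $\te$, then $xv\notin G$.
\end{lemma}

\begin{proof}
If $\#c$ or $\tb\#c$ is cut into at least two factors, the second has a lower level than the first. For the other assertion, a $G$-factorization of $x$ stays in level 2, and one of $v$ starts in level at least 3. Together they form a $G$-factorization of $xv$.
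\end{proof}

\begin{lemma}
\label{lem:legal}
A history that is a prefix of a word of $G$ is legal.
\end{lemma}

\begin{proof}
We use induction on the length of the history, the case of $\te$ being trivial. Let $\tb\#cVt\in G$, where $c\in\Sigma^*$, $V$ is a history and $t\in A^*$. Take a $G$-factorization $(u_1,\ldots,u_r)$ of $\#cVt$.

The sequence $(\tb,u_1,\ldots,u_r)$ is not nondecreasing, so $u_1\prec\tb$. As $u_1$ starts with $\#$, we get $u_1=\#c'$ for a prefix $c'$ of $c$, and $r\ge2$. The word $u_2$ has level at least 3, so $u_2\notin\Sigma^+$. By Lemma~\ref{lem:blocks}, it cannot start inside $c$. Hence $c'=c$, and $u_2$ is a prefix of $Vt$.

Since $\tb\#c\in G$, the sequence $(\tb\#c,u_2,\ldots,u_r)$ is not nondecreasing either. So $\#c\preceq u_2\prec\tb\#c$. As $u_2$ starts with $\tb$ or $\te$, it is a nonfinal history with key $c$. A history contains $\te$ only as its last letter, so $u_2=V$. Thus $V\in G$, and by induction $V$ is a legal history $h_k$. It is not final and $c=c_k$, so $\tb\#cV=h_{k+1}$ is legal.
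\end{proof}

\begin{lemma}
\label{lem:histories}
If $h_k$ is legal, then $h_k\in G$, and its proper suffixes in $G$ are among $h_0,\ldots,h_{k-1}$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that $h_{k+1}$ is legal. By induction, $h_0,\ldots,h_k$ are in $G$. They have level 3, and $h_0\prec\cdots\prec h_k$ because the lengths of their keys increase.

A nonempty proper suffix of $h_{k+1}$ has the form $h_j$, $\#c_jh_j$ or $xh_j$, with $j\le k$ and $x\in\Sigma^+$. The second has the $G$-factorization $(\#c_j,h_j)$, and the third is not in $G$ by Lemma~\ref{lem:blocks}. This proves the statement on suffixes.

Suppose that $h_{k+1}$ has a $G$-factorization with at least two factors. The last factor is some $h_j$ with $j\le k$, so all factors are at most $h_k$. The first factor starts with $\tb$, avoids $\te$ and has level at most 3. It is therefore $\tb\#c'$ for a prefix $c'$ of $c_k$. Then all factors have level 3, so the second does not start with a letter of $\Sigma$. This forces $c'=c_k$, contradicting $h_k\prec\tb\#c_k$.
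\end{proof}

\begin{lemma}
\label{lem:exception}
The only pair $(f,g)$ such that $f,g,fg\in G$ and $fg\prec g$ is $(\ta,\tb)$.
\end{lemma}

\begin{proof}
This pair qualifies, since $\ta\tb\prec\tb\prec\ta$. Let $f,g,fg\in G$ with $fg\ne\ta\tb$. Then $fg$ has level 2, 3, 5 or 7.

In levels 2, 5 and 7, it suffices to see that the level of $g$ does not exceed that of $fg$, because $g$ is shorter. This is clear for levels 2 and 7. If $fg$ has level 5, then $f$ is not in level 7, so $g\prec f\preceq\ta$ by~\eqref{eq:descent}, and $g$ has level at most 5.

Let $fg$ have level 3. If $fg$ is $\#c$ or $\tb\#c$, then $g\in\Sigma^+$, or else $g=\#c$ and $fg=\tb\#c$. Otherwise, Lemmas~\ref{lem:legal} and~\ref{lem:histories} show that $fg$ is a legal history $h_k$ and that $g=h_j$ with $j<k$, which is nonfinal and has a shorter key. In each case $g\prec fg$.
\end{proof}

\begin{proposition}
\label{prop:machine}
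If the machine halts, then $G$ is not a complete factorization. If it does not halt, then $G$ is splittable.
\end{proposition}

\begin{proof}
If the machine halts, some $h_{k+1}$ is legal and final. By Lemmas~\ref{lem:blocks} and~\ref{lem:histories}, the word $\ta h_{k+1}$ has the two $G$-factorizations
\[
(\ta,h_{k+1})\qquad\text{and}\qquad(\ta\tb,\#c_k,h_k).
\]

If the machine does not halt, then $G$ avoids level 7 by Lemma~\ref{lem:legal}, so $\ta=\max G$. Let $S\subseteq G$ be finite with at least two elements. If $\ta\in S$, then $\max S$ is a letter, so it is not in $SS$. If $\ta\notin S$, then $\min S\notin SS$ by Lemma~\ref{lem:exception}. In both cases Lemma~\ref{lem:extremal} provides a split.
\end{proof}

\subsection{Reduction to two letters}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Number the letters of the above alphabet as $x_1,\ldots,x_N$, and let $\varphi$ be the injective morphism given by $\varphi(x_i)=\mathtt1\mathtt0^i\mathtt1^{N-i}$. Order the nonempty binary words as follows: first $\mathtt0$, then $\mathtt1$, then $\varphi(A^+)$ with the order carried over from $A^+$, and then all other words in radix order. Since the blocks $\varphi(x_i)$ have equal length, this order is effectively automatic. Let $G'$ be the set it produces.

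A word of length at least 2 that starts with $\mathtt0$ or $\mathtt{11}$ is not in $G'$, since its first letter can be placed in front of any $G'$-factorization of the rest. So the words of $G'$ other than the letters start with $\mathtt{10}$. In a word $\varphi(w)$, the factor $\mathtt{10}$ occurs only at the beginning of a block.

A $G'$-factorization of $\varphi(w)$ cannot start with the factor $\mathtt1$, as the next factor would be $\mathtt0$. Its first factor is therefore greater than both letters, and so are the others. Hence all factors start with $\mathtt{10}$ and belong to $\varphi(A^+)$. By induction on the length, $G'\cap\varphi(A^+)=\varphi(G)$, and $\varphi$ maps the $G$-factorizations of $w$ bijectively onto the $G'$-factorizations of $\varphi(w)$. In particular, $G'$ is not complete if the machine halts.

Let $f,g,fg\in G'$. If $fg\notin\varphi(A^+)$ or $g$ is a letter, then $g\prec fg$. In the remaining case $g$ starts at a block, so $f,g\in\varphi(A^+)$. By Lemma~\ref{lem:exception}, the only pair with $fg\prec g$ is $(\varphi(\ta),\varphi(\tb))$.

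Suppose that the machine does not halt, and let $S\subseteq G'$ be finite with at least two elements. If $\min S\notin SS$, then $S$ has a split by Lemma~\ref{lem:extremal}. Otherwise $\min S=\varphi(\ta\tb)$, so $S$ contains no letter. If $S\subseteq\varphi(A^+)$, it has a split by Proposition~\ref{prop:machine}. If not, the previous paragraph shows that $(S\cap\varphi(A^+),\,S\setminus\varphi(A^+))$ is a split. Thus $G'$ is splittable, and it is complete by Theorem~\ref{thm:main}.

So $G'$ is a complete factorization if and only if the machine does not halt, which is undecidable.
\end{proof}

The same reduction shows that splittability of $G$ is undecidable for automatic orders, in contrast with the noncrossing condition. Undecidability does not rule out a structural description of the remaining orders, and we end with that problem.

\begin{open}
Describe the complete factorizations that are not splittable. In particular, find constructions which, together with bisections and Proposition~\ref{prop:extension}, produce every complete factorization up to any prescribed length.
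\end{open}

\end{document}
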